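\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\po}{\partial\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{The perturbations that preserve the $A_\infty$ property\\ of elliptic measure on chord arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the symmetric perturbations of the coefficients that preserve the $A_\infty$ property of elliptic measure for every divergence form operator on a chord arc domain. They are exactly those whose size, averaged against the weights allowed by the estimates of De Giorgi and Meyers, satisfies a Carleson condition. In the plane this means that the $L^q$ averages over Whitney balls satisfy the Carleson condition for all finite $q$. We also characterize the perturbations that preserve absolute continuity.
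\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we find a necessary and sufficient condition on a bounded symmetric matrix function $E$ for the implication
\begin{equation}\label{impl}
\omega_A\in A_\infty(\sigma)\quad\Longrightarrow\quad \omega_{A+E}\in A_\infty(\sigma)
\end{equation}
to hold for all symmetric $A$ such that $A$ and $A+E$ are uniformly elliptic. Here $\omega_A$ is the elliptic measure of $\dv A\nabla$ in a bounded chord arc domain $\Omega\subset\R^n$, $n\ge2$, and $\sigma$ is surface measure. We call such an $E$ \emph{admissible}. The $A_\infty$ property is equivalent to solvability of the Dirichlet problem in $L^p(\sigma)$ for some $p<\infty$. So we are asking which changes of the coefficients can never destroy solvability.

Harmonic measure on a chord arc domain is in $A_\infty(\sigma)$ \cite{DJ,S}, while elliptic measure can be singular even in a disc \cite{CFK}. Sufficient conditions for \eqref{impl} go back to Dahlberg \cite{D} and R.~Fefferman \cite{F}. Fefferman, Kenig and Pipher \cite{FKP} proved \eqref{impl} on Lipschitz domains when the supremum of $|E|$ over Whitney balls satisfies a Carleson condition. Milakis, Pipher and Toro \cite{MPT} extended this to chord arc domains. More general domains and operators were treated in \cite{CHM,CHMT,AHMT,FP}.

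Less is known in the opposite direction. The planar examples of \cite{FKP} show that no weaker restriction on that supremum suffices. They do so by constructing a bad perturbation, and they do not decide whether a \emph{given} perturbation is admissible. A given $E$ might be harmless because it oscillates, because it is concentrated on small sets, or because it has a special structure. For a fixed operator this does happen. Changes of variables that fix the boundary produce large perturbations with the same elliptic measure; see \cite{LYYYZ} for a recent use of this fact. Feneuil and Poggi \cite{FP} found multiplicative and antisymmetric perturbations that preserve $A_\infty$ without vanishing at the boundary.

We show that admissibility depends only on $|E|$, and we identify the right way to measure $|E|$. The supremum in \cite{FKP} has to be replaced by averages against weights that have the higher integrability and the decay of the energy density of a solution. If the resulting Carleson condition fails, there is an operator whose elliptic measure \emph{equals} harmonic measure and for which \eqref{impl} is false. In particular the condition of \cite{FKP} is necessary for every perturbation that is constant on Whitney cubes. We prove a parallel theorem for absolute continuity. Both are stated in Section~\ref{sec:prelim}. They concern perturbations that work for all operators; we do not characterize the perturbations that work for one fixed operator.

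Sufficiency is proved in Section~\ref{sec:suff} by adapting the integration by parts of \cite{CHMT,FP}. The main work is the proof of necessity. In Section~\ref{sec:conc} we construct solutions whose energy concentrates on a prescribed set as much as the estimates of De Giorgi and Meyers permit. In Section~\ref{sec:local} we use them to build, in each Whitney ball, two coefficient matrices that have the same elliptic measure but respond differently to $E$. In Section~\ref{sec:nec} we choose between the two at random in each ball. Section~\ref{sec:ex} contains consequences and examples.

\section{Preliminaries}\label{sec:prelim}

We first fix notation and recall earlier results. We then state the main theorems and list the standard estimates that we use.

\begin{defn}
A chord arc domain (CAD) is an NTA domain in the sense of \cite{JK} whose surface measure $\sigma=\mathcal H^{n-1}|_{\po}$ satisfies $\sigma(B(x,r))\simeq r^{n-1}$ for $x\in\po$ and $0<r<\operatorname{diam}\Omega$.
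\end{defn}

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded CAD and $\delta(X)=\dist(X,\po)$. For $x\in\po$ and $X\in\Omega$ we write
\begin{gather*}
\Delta(x,r)=B(x,r)\cap\po,\qquad T(\Delta(x,r))=B(x,r)\cap\Omega,\qquad B_X=B(X,\delta(X)/8),\\
\Delta_X=B(X,2\delta(X))\cap\po,\qquad \Gamma_\beta(x)=\{X\in\Omega:|X-x|<(1+\beta)\delta(X)\}.
\end{gather*}
A measurable matrix function $A$ is \emph{$\Lambda$-elliptic} if it is real, symmetric and $\Lambda^{-1}I\le A\le\Lambda I$. It is \emph{elliptic} if this holds for some $\Lambda$. An \emph{$A$-solution} is a weak solution of $\dv A\nabla u=0$. We fix a pole $X_0\in\Omega$ and let $\omega_A=\omega_A^{X_0}$ and $G_A$ be the elliptic measure and the Green function with that pole. For the Laplacian we write $\omega$ and $G$. The letter $E$ always denotes a bounded measurable real symmetric matrix function on $\Omega$.

\begin{defn}
Let $\mu$ be a doubling measure on $\po$. We write $f\in\cC(\mu)$ if
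\[
\sup_\Delta\frac1{\mu(\Delta)}\int_{T(\Delta)}f(X)^2\,\frac{\mu(\Delta_X)}{\delta(X)^n}\,dX<\infty .
\]
Thus $f\in\cC(\sigma)$ means that $f^2\delta^{-1}dX$ is a Carleson measure. We also set
\[
S_\beta f(x)=\bigg(\int_{\Gamma_\beta(x)}f^2\,\delta^{-n}\,dX\bigg)^{1/2}.
\]
\end{defn}

By Fubini's theorem, if $S_1f$ is bounded on $\po$, then $f\in\cC(\mu)$ for every doubling $\mu$.

\begin{thm}[\cite{FKP,MPT}]\label{thm:fkp}
Let $a(X)=\esssup_{B(X,\delta(X)/2)}|E|$. If $a\in\cC(\sigma)$, then $E$ is admissible.
\end{thm}

The next criterion is the first main theorem of \cite{FP}. For $\mu=\sigma$ it goes back to \cite{KKPT,CHMT}.

\begin{thm}[\cite{FP}]\label{thm:cme}
Let $A$ be elliptic and let $\mu$ be a doubling measure on $\po$. Suppose that $\delta|\nabla u|\in\cC(\mu)$, with a uniform bound, for all $A$-solutions $u$ with $|u|\le1$. Then $\omega_A\in A_\infty(\mu)$.
\end{thm}

We now define the quantity that replaces $a$.

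\begin{defn}\label{def:W}
Let $B$ be a ball and $0<\theta<1$. The class $\cW_\theta(B)$ consists of the functions $w\ge0$ on $2B$ such that $\fint_{2B}w\le1$ and
\begin{equation}\label{W}
\bigg(\fint_{B(x,r)}w^{1+\theta}\bigg)^{\frac1{1+\theta}}\le\frac1\theta\Big(\frac Rr\Big)^{2-\theta}\fint_{B(x,R)}w
\qquad\text{whenever }B(x,R)\subset2B,\ \ 0<r\le R/2 .
\end{equation}
We set
\[
a_\theta(X)=\sup_{w\in\cW_\theta(B_X)}\fint_{B_X}|E|\,w .
\]
\end{defn}

The function $a_\theta$ is lower semicontinuous and $\fint_{B_X}|E|\le a_\theta(X)\le2^na(X)$. Our main results are the following.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] $E$ is admissible.
\item[(b)] $a_\theta\in\cC(\sigma)$ for every $\theta\in(0,1)$.
\item[(c)] $\omega_{A+E}\in A_\infty(\sigma)$ for every elliptic $A$ such that $A+E$ is elliptic and $\omega_A=\omega$.
\end{itemize}
\end{thm}

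\begin{thm}\label{thm:ac}
The following are equivalent.
\begin{itemize}
\item[(a)] $\sigma\ll\omega_{A+E}$ for every elliptic $A$ such that $A+E$ is elliptic and $\sigma\ll\omega_A$.
\item[(b)] $S_\beta a_\theta<\infty$ $\sigma$-a.e., for every $\theta\in(0,1)$ and every $\beta>0$.
\item[(c)] $\sigma\ll\omega_{A+E}$ for every elliptic $A$ such that $A+E$ is elliptic and $\omega_A=\omega$.
\end{itemize}
\end{thm}

In both theorems (a) implies (c), because $\omega\in A_\infty(\sigma)$ \cite{DJ,S}. For $1\le q<\infty$ put $a^{(q)}(X)=(\fint_{B_X}|E|^q)^{1/q}$.

\begin{cor}\label{cor:main}
\begin{itemize}
\item[(i)] The admissible perturbations form a vector space. If $E$ is admissible and $|E'|\le|E|$, then $E'$ is admissible.
\item[(ii)] If $a^{(q)}\in\cC(\sigma)$ for all $q<\infty$, then $E$ is admissible. If $E$ is admissible, then $a^{(q)}\in\cC(\sigma)$ for all $q<n/(n-2)$. In particular, for $n=2$, $E$ is admissible if and only if $a^{(q)}\in\cC(\sigma)$ for all $q<\infty$.
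\item[(iii)] Suppose that $\esssup_{B(X,\delta(X)/16)}|E|\le C\fint_{B_X}|E|$ for all $X$, as is the case when $E$ is constant on Whitney cubes. Then $E$ is admissible if and only if $a\in\cC(\sigma)$.
\end{itemize}
\end{cor}

Both ranges of $q$ in (ii) are sharp; see Section~\ref{sec:ex}.

The notation $\lesssim$ and $\simeq$ and the letters $c,C$ refer to constants that depend on $n$, $\Omega$, $X_0$, the ellipticity constants and $\theta$, and on other parameters where we say so. We write $w(F)=\int_Fw$, and $\ell(Q)$ and $c_Q$ for the side and the center of a cube $Q$.

We use Harnack's and Caccioppoli's inequalities freely, together with the following boundary estimates, for which see \cite{JK,K}.

\begin{lemma}\label{lem:nta}
Let $A$ be $\Lambda$-elliptic. Then $\omega_A$ is doubling, and $G_A(X)\simeq\delta(X)^{2-n}\omega_A(\Delta_X)$ when $|X-X_0|\ge\delta(X_0)/2$. There is $\gamma>0$ with the following property. If $u,v$ are positive $A$-solutions in $T(\Delta(x,2r))$ that vanish continuously on $\Delta(x,2r)$, and $X_r$ is a corkscrew point for $\Delta(x,r)$, then for $X,Y\in T(\Delta(x,r))$
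\[
\frac{u(X)}{u(X_r)}\lesssim\Big(\frac{\delta(X)}r\Big)^\gamma,\qquad
\bigg|\log\frac{u(X)}{v(X)}-\log\frac{u(Y)}{v(Y)}\bigg|\lesssim\Big(\frac{|X-Y|}r\Big)^\gamma .
\]
\end{lemma}

\begin{lemma}\label{lem:dgm}
For each $\Lambda$ there is $\theta=\theta(n,\Lambda)$ such that $|\nabla v|^2\in\cW_\theta(B)$ whenever $A$ is $\Lambda$-elliptic, $v$ is an $A$-solution in $2B$ and $\fint_{2B}|\nabla v|^2\le1$.
\end{lemma}

\begin{proof}
Apply Meyers' reverse H\"older inequality \cite{Me} between $B(x,r)$ and $B(x,2r)$. Then apply De Giorgi's decay estimate between $B(x,2r)$ and $B(x,R)$.
\end{proof}

Finally, for an orientation preserving bi-Lipschitz map $\Theta$ of $\R^n$ we set
\[
\Theta_*A=\frac{D\Theta\,A\,D\Theta^T}{\det D\Theta}\circ\Theta^{-1}.
\]
This is linear in $A$, and $u$ is an $A$-solution if and only if $u\circ\Theta^{-1}$ is a $\Theta_*A$-solution. If $\Theta$ fixes $X_0$ and every point outside $\Omega$, then $\omega_{\Theta_*A}=\omega_A$.

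\section{Sufficiency of the conditions}\label{sec:suff}

\begin{prop}\label{prop:suff}
Let $A_0$ and $A_1=A_0+E$ be $\Lambda$-elliptic, with elliptic measures $\omega_0$ and $\omega_1$. Let $\theta=\theta(n,\Lambda)$. If $a_\theta\in\cC(\omega_0)$, then $\omega_1\in A_\infty(\omega_0)$.
\end{prop}

\begin{proof}
Let $u$ be an $A_1$-solution with $|u|\le1$, and write $G_0=G_{A_0}$. By Theorem~\ref{thm:cme} and Lemma~\ref{lem:nta} it suffices to prove that $\int_{T(\Delta)}|\nabla u|^2G_0\lesssim\omega_0(\Delta)$ for $\Delta=\Delta(x,r)$ with $r\le\delta(X_0)/20$. Larger balls are handled by covering and Caccioppoli's inequality.

For $0<s<r$ choose $0\le\psi\le1$, supported in $B(x,2r)\cap\{\delta\ge s\}$ and equal to $1$ on $T(\Delta)\cap\{\delta\ge2s\}$, with $|\nabla\psi|\lesssim r^{-1}+s^{-1}\chi_{\{s<\delta<2s\}}$. Put $\Psi(X)=\delta(X)\sup_{2B_X}|\nabla\psi|$. The integral of $G_0\delta^{-2}$ over $T(4\Delta)\cap\{t<\delta<2t\}$ is $\lesssim\omega_0(\Delta)$ for every $t$. Hence
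\begin{equation}\label{cut}
\int_\Omega\Psi\,G_0\,\delta^{-2}\lesssim\omega_0(\Delta).
\end{equation}
Test the equation for $u$ with $uG_0\psi^2$ and the equation for $G_0$ with $u^2\psi^2/2$. Subtracting gives
\[
\mathcal I:=\int|\nabla u|^2G_0\psi^2\lesssim\int|E||\nabla u||\nabla G_0|\psi^2+\int\big(G_0|\nabla u|+|\nabla G_0|\big)|\nabla\psi| .
\]
We estimate both terms using $\int f\simeq\int\fint_{B_X}f\,dX$ for $f\ge0$. By Caccioppoli's inequality, the $L^2$ averages of $\nabla u$ and $\nabla G_0$ over $2B_X$ are $\lesssim1/\delta(X)$ and $\lesssim G_0(X)/\delta(X)$. So the last term is controlled by \eqref{cut}. By Cauchy--Schwarz and Lemma~\ref{lem:dgm},
\[
\fint_{B_X}|E||\nabla u||\nabla G_0|\lesssim a_\theta(X)\,\frac{G_0(X)}{\delta(X)}\bigg(\fint_{2B_X}|\nabla u|^2\bigg)^{1/2}.
\]
Also $\sup_{B_X}\psi^2\le\inf_{2B_X}\psi+\Psi(X)$, and $a_\theta$ is bounded. Therefore
\[
\mathcal I\lesssim\omega_0(\Delta)+\bigg(\int_{T(4\Delta)}a_\theta^2\,\frac{G_0}{\delta^2}\bigg)^{1/2}\mathcal I^{1/2}\lesssim\omega_0(\Delta)+\omega_0(\Delta)^{1/2}\mathcal I^{1/2}.
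\]
Since $\mathcal I$ is finite, $\mathcal I\lesssim\omega_0(\Delta)$. Now let $s\to0$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a) in Theorem~\ref{thm:main}]
If $\omega_0\in A_\infty(\sigma)$, then $\cC(\sigma)\subset\cC(\omega_0)$. This is \cite[Proposition 7.1]{MPT}, whose proof applies to any nonnegative function. By Proposition~\ref{prop:suff}, $\omega_1\in A_\infty(\omega_0)$, and hence $\omega_1\in A_\infty(\sigma)$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a) in Theorem~\ref{thm:ac}]
Keep the notation of Proposition~\ref{prop:suff} and assume $\sigma\ll\omega_0$. Let $M$ be large, depending on $\Lambda$. It suffices to show that $\omega_1(F)>0$ for every closed $F\subset\po$ with $\sigma(F)>0$ on which $S_{2M+3}a_\theta$ is bounded.

Put $U=\{X\in\Omega:\dist(X,F)<M\delta(X)\}$ and $A'=A_0+E\chi_U$. Let $a_\theta'$ be the function associated with $E\chi_U$. Then $a_\theta'\le a_\theta$, and $a'_\theta(X)=0$ unless $\dist(X,F)\le2M\delta(X)$. Given $y\in\po$, let $x$ be a nearest point of $F$. Every $X\in\Gamma_1(y)$ with $a'_\theta(X)\neq0$ lies in $\Gamma_{2M+3}(x)$. So $S_1a'_\theta$ is bounded on $\po$. Proposition~\ref{prop:suff} gives $\omega_{A'}\in A_\infty(\omega_0)$, and therefore $u(X)=\omega_{A'}^X(F)$ is positive.

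By the maximum principle $u/\sup u\le\omega^X_{A'}(F)=u$, so $\sup u=1$. By Lemma~\ref{lem:nta}, $u\le CM^{-\gamma}\le1/4$ outside $U$. Thus $(u-1/2)_+$ is a nonzero $A_1$-subsolution. It is at most $1$ and vanishes continuously on $\po\setminus F$. Hence $(u(X)-1/2)_+\le\omega_1^X(F)$, and $\omega_1(F)>0$.
\end{proof}

\section{Concentration of energy on prescribed sets}\label{sec:conc}

In this section we prove a converse to Lemma~\ref{lem:dgm}. We begin with a lemma on expanding a set by a bi-Lipschitz map. Planar results of this type were obtained by other methods in \cite{FK,BSS}. The use of a weak type inequality below is in the spirit of \cite{DR}.

\begin{lemma}\label{lem:expand}
Let $P=[0,1]^n$ and $\eta,v\in(0,1/2)$. Let $O\subset P$ with $|O|\ge v$. There are smooth diffeomorphisms $\Phi_1,\dots,\Phi_N$ of $\R^n$, with $N\le N(n,\eta,v)$, such that:
\begin{itemize}
\item[(i)] each $\Phi_k$ is the identity outside $2P$, maps $P$ into $P$, and satisfies $\|D\Phi_k-I\|_\infty\le\eta$;
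\item[(ii)] the Jacobian of $\Phi_N\circ\dots\circ\Phi_1$ is at least $1/(2|O|)$ on a set $O'\subset O$ with $|O'|\ge|O|/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be a probability density on $P$ with $\rho\le e^S$, $S\ge1$, and suppose that $\int_{\{\rho>2\}}\rho\ge1/2$. Extend $\rho$ by even reflections to the torus $\R^n/2\mathbb Z^n$, where it has mean one. Let $b$ be the supremum of $\int\rho\dv V$ over smooth periodic vector fields with $\|DV\|_\infty\le1$.

By the Hahn--Banach theorem there is a matrix valued measure $\mathsf M$, of mass $\lesssim b$, such that $\int\rho\dv V=\int DV:d\mathsf M$ for all $V$. Taking $V$ to be a gradient shows that $\rho-1=\Delta^{-1}\dv\dv\mathsf M$. After mollification, the weak $(1,1)$ inequality for second order Riesz transforms gives $s|\{\rho>s\}|\lesssim b$ for $s\ge2$. Integrating over $2\le s\le e^S$ yields $1/2\lesssim bS$.

So there is $V$ with $\|DV\|_\infty\le1$ and $\int_P\rho\dv V\gtrsim1/S$. By averaging over reflections we may assume that $V_i$ is odd in $x_i$ and even in the other variables. Then $|V_i|\le\min(x_i,1-x_i)$ on $P$. Let $\zeta$ be a cutoff supported in $2P$ and equal to $1$ on $P$. Set $\Phi=\mathrm{id}+cS^{-1}\zeta V$, with $c=c(n,\eta)$ small. Then $\Phi$ satisfies (i). The push forward $\rho'$ of $\rho$ by $\Phi$ satisfies $\rho'\le e^{S+C/S}$ and
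\[
\int\rho'\log\rho'=\int\rho\log\rho-\int\rho\log\det D\Phi\le\int\rho\log\rho-\frac{c'}{S^2}.
\]

Start with $\rho_0=\chi_O/|O|$ and $S_0=1+\log(1/v)$, and repeat this step as long as possible. After $k$ steps we can take $S_k^2\le S_0^2+Ck$. The entropy $\int\rho\log\rho$ is at most $S_0$ initially and is never negative. Since $\sum_k(S_0^2+Ck)^{-1}$ diverges, the process stops after $N\le N(n,\eta,v)$ steps. Then $\int_{\{\rho_N\le2\}}\rho_N\ge1/2$, which is (ii).
\end{proof}

To iterate, we need the map to be exactly affine on the cubes that it expands.

\begin{lemma}\label{lem:stage}
There is $c=c(n)\in(0,1/8)$ with the following property. Let $H\ge c^{-2}$ and $v>0$, and put
\[
\lambda=c\sqrt H,\qquad T=\operatorname{diag}\big(\lambda,\lambda^{\frac1{n-1}},\dots,\lambda^{\frac1{n-1}}\big).
\]
Let $\cF$ be a finite family of disjoint dyadic subcubes of a cube $P$, with $\ell(Q)\le H^{-1/2}\ell(P)$ for $Q\in\cF$ and $v|P|\le|\bigcup\cF|\le|P|/H$. Then there are a subfamily $\cF'$ and a diffeomorphism $g$ of $\R^n$ such that:
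\begin{itemize}
\item[(i)] the cubes $4Q$, $Q\in\cF'$, are disjoint, and $|\bigcup\cF'|\ge c|\bigcup\cF|$;
\item[(ii)] $g$ is the identity outside $2P$, and its bi-Lipschitz constant depends only on $n,H,v$;
\item[(iii)] $Dg=T$ on $3Q$ for every $Q\in\cF'$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $P=[0,1]^n$. By Vitali's lemma we may assume, losing a dimensional factor in volume, that the cubes $4Q$ are disjoint. Apply Lemma~\ref{lem:expand} to $O=\bigcup\cF$, with a small $\eta=\eta(n)$. The composition $g_0=\Phi_N\circ\dots\circ\Phi_1$ has Jacobian at least $H/2$ on $O'$.

\emph{Selection of the cubes.} Choose points $x_Q\in Q$ independently and uniformly. Set
\[
y_Q=g_0(x_Q),\qquad R_Q=y_Q+T(4Q-c_Q)\subset2P .
\]
Call $Q$ good if $x_Q\in O'$. Order $\cF$ by nonincreasing side. Let $\cF'$ consist of the good $Q$ such that $y_Q\notin2R_{Q'}$ for all earlier good $Q'$. The boxes $R_Q$, $Q\in\cF'$, are then disjoint. For every Borel set $Z$,
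\[
\sum_Q|Q|\,\mathbb P(Q\text{ is good and }y_Q\in Z)=|O'\cap g_0^{-1}(Z)|\le\frac{2|Z|}H .
\]
Condition on $x_{Q'}$ and take $Z=2R_{Q'}$, which has volume $8^n\lambda^2|Q'|$. The expected volume of the rejected good cubes is thus at most
\[
\sum_{Q'}\mathbb P(Q'\text{ is good})\,\frac{2\cdot8^n\lambda^2|Q'|}H=2\cdot8^nc^2|O'|\le\frac{|O'|}2 .
\]
The expected volume of all good cubes is $|O'|$. So we can fix the points so that $|\bigcup\cF'|\ge|O|/4$.

\emph{Construction of the map.} Let $x_Q^k=\Phi_k\circ\dots\circ\Phi_1(x_Q)$ and $r_Q=2^{-N-2}\ell(Q)$. For $Q\ne Q'$ we have $|x_Q^k-x_{Q'}^k|\ge2^{-N}(\ell(Q)+\ell(Q'))$. So for each $k$ the balls $B(x_Q^k,2r_Q)$ are disjoint. On $B(x_Q^{k-1},2r_Q)$ replace $f=\Phi_k-\mathrm{id}$ by $f+\zeta_Q\,(f(x_Q^{k-1})-f)$, where $\zeta_Q$ is a standard cutoff equal to $1$ on $B(x_Q^{k-1},r_Q)$. The new $f$ has Lipschitz constant at most $C\eta\le1/2$. The composition $g_2$ of the modified maps is $2^N$-bi-Lipschitz and translates $B(x_Q,r_Q)$ onto $B(y_Q,r_Q)$.

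Fix $\tau=\tau(n,N)$ so small that $x_Q+\tau(3Q-c_Q)\subset B(x_Q,r_Q)$. Let $g_1$ be the identity outside $\bigcup_{\cF'}4Q$, and let it map each $3Q$ onto $x_Q+\tau(3Q-c_Q)$ by a homothety. Let $g_3$ be the identity outside $\bigcup_{\cF'}R_Q$, and let it map $y_Q+\tau(3Q-c_Q)$ onto $y_Q+T(3Q-c_Q)$ affinely, with linear part $T/\tau$. Both maps are obtained as flows of cut off affine vector fields. By scaling, their bi-Lipschitz constants depend only on $n,\tau,\lambda$. Take $g=g_3\circ g_2\circ g_1$.
\end{proof}

\begin{defn}
A $\Lambda$-concentrator on a cube $P$ is a pair $(A,u)$, where $A$ is $\Lambda$-elliptic on $\R^n$, $u$ is an $A$-solution, and $A=I$ and $u=x_1$ outside a compact subset of the interior of $3P$.
\end{defn}

Given a weight $w$, we write $P^*=B(c_P,2\sqrt n\,\ell(P))$ and $m(P)=\fint_{P^*}w$.

\begin{prop}\label{prop:conc}
Let $0<\theta<1$ and $\kappa=\theta/(8n)$. There are $\Lambda$ and $c_*>0$, depending only on $n$ and $\theta$, with the following property. Let $w\in\cW_\theta(B)$, let $P^*\subset2B$, and let $F$ be measurable with $w(F\cap P)>0$. Then there is a $\Lambda$-concentrator $(A,u)$ on $P$ with
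\begin{equation}\label{conc}
\int_{F\cap P}|\nabla u|^2\ge c_*|P|\,d(P)^{1-\kappa},\qquad\text{where}\quad d(P)=\frac{w(F\cap P)}{|P|\,m(P)} .
\end{equation}
\end{prop}

\begin{proof}
After shrinking $F$, at the cost of a factor $2$ in $d(P)$, we may assume that $w\le N$ on $F$ for some $N$. Write $\nu(Z)=w(F\cap Z)$ and $\nu_P=\nu(P)/|P|$. Note that $d(P)\le C_n$. We prove \eqref{conc} for all cubes with $P^*\subset2B$ and $\nu_P>2^{-k}N$, by induction on $k$. The case $k=0$ is vacuous.

Let $D>8^n$ be large, depending on $n$ and $\theta$, and put $H=D^{1+\theta/4}$. Let $\mathcal S$ be the family of maximal dyadic subcubes $Q$ of $P$ such that
\[
m(Q)>D\,m(P)\qquad\text{or}\qquad\nu_Q>D^n\nu_P .
\]
The ball $Q^*$ is contained in the corresponding ball of the parent of $Q$. So maximality gives $m(Q)\le2^nD\,m(P)$ and $\nu_Q\le2^nD^n\nu_P$.

A cube of the first type has $\ell(Q)\le\ell(P)/16$, so $Q^*\subset\frac12P^*$. By \eqref{W}, $m(Q)\lesssim(\ell(P)/\ell(Q))^{2-\theta}m(P)$, and hence $\ell(Q)\lesssim D^{-1/(2-\theta)}\ell(P)$. By \eqref{W} on $\frac12P^*$ and the maximal theorem in $L^{1+\theta}$, these cubes have total volume $\lesssim D^{-1-\theta}|P|$. The cubes of the second type have total volume at most $D^{-n}|P|$, and hence side at most $\ell(P)/D$. For large $D$ we conclude that
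\[
\ell(Q)\le H^{-1/2}\ell(P)\quad\text{for }Q\in\mathcal S,\qquad\Big|\bigcup\mathcal S\Big|\le|P|/H .
\]

Suppose first that $\nu(P\setminus\bigcup\mathcal S)\ge\nu(P)/2$. Almost everywhere on $F\cap P\setminus\bigcup\mathcal S$ we have $w\le D^n\nu_P$. So $|F\cap P|\ge|P|/(2D^n)$, and the pair $(I,x_1)$ satisfies \eqref{conc} with $c_*=(2D^nC_n)^{-1}$.

Suppose now that $\nu(\bigcup\mathcal S)>\nu(P)/2$. The cubes with $\nu_Q\le H\nu_P/4$ carry at most a quarter of $\nu(P)$. Sort the other cubes into $O(\log D)$ classes according to the size of $\nu_Q$. We find a number $b\in[H/4,2^nD^n]$ and a finite family $\cF\subset\mathcal S$ such that
\[
b\nu_P\le\nu_Q\le2b\nu_P\quad\text{for }Q\in\cF,\qquad\Big|\bigcup\cF\Big|\ge\frac{c|P|}{b\log D}.
\]
Apply Lemma~\ref{lem:stage}, with $v$ depending only on $n$ and $D$. Let $u$ be the first component of $g$ and let $A=(g^{-1})_*I$. Then $u$ is an $A$-solution. Since $\det T=\lambda^2$, we have
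\[
\nabla u=A\nabla u=\lambda e_1\qquad\text{on }3Q,\quad Q\in\cF'.
\]

As $b\ge2$, the induction hypothesis provides a concentrator $(A_Q,u_Q)$ on each $Q\in\cF'$. On $3Q$ replace $A$ by $A_Q$, and $u$ by $u+\lambda(u_Q-x_1)$. The flux changes by $\lambda(A_Q\nabla u_Q-e_1)$, which is divergence free and supported in $3Q$. So we obtain a concentrator on $P$. Its ellipticity constant is at most $\Lambda$, provided that $\Lambda$ bounds the constant of $(g^{-1})_*I$; this requirement involves only $n$ and $D$.

Finally, $d(Q)\ge b\,d(P)/(2^nD)$ for $Q\in\cF'$, and so
\[
\int_{F\cap P}|\nabla u|^2\ge\lambda^2c_*\sum_{Q\in\cF'}|Q|\,d(Q)^{1-\kappa}\ge c_*|P|\,d(P)^{1-\kappa}\,\frac{cH}{b^\kappa D\log D}.
\]
The last fraction is at least $cD^{\theta/8}/\log D$, which exceeds $1$ for large $D$.
\end{proof}

\section{The construction in a Whitney ball}\label{sec:local}

A concentrator controls one solution, and the other solutions of the same equation might interact much more strongly with $E$. We therefore surround it with a medium in which all solutions become nearly proportional. In this section $B_r=B(0,r)$.

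\begin{lemma}\label{lem:filter}
For each $K\ge2$ there are $h\in(0,1/4)$, an elliptic matrix $A_\flat$ on $\R^n$, an $A_\flat$-solution $u_\flat$, and a functional $\Pi(\varphi)=\int_{\partial B_1}\varphi\,p$ with the following properties.
\begin{itemize}
\item[(i)] $A_\flat=I$ and $u_\flat=y_1$ in the cone $\mathcal K=\{|y_1|<h|y|\}$. The operator is invariant under $y_1\mapsto-y_1$.
\item[(ii)] The function $p$ is bounded, odd in $y_1$ and positive for $y_1>0$, and $\Pi(u_\flat)=1$.
\item[(iii)] Every $A_\flat$-solution $\varphi\in H^1(B_1)$ satisfies, for $0<\rho<1$,
\[
\|\nabla(\varphi-\Pi(\varphi)u_\flat)\|_{L^2(B_\rho)}\le C_K\,\rho^K\|\nabla\varphi\|_{L^2(B_1)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\hat y=y/|y|$ and $s=\hat y_1$. We take
\[
A_\flat=\mathsf a(s)\,\hat y\otimes\hat y+\mathsf b(s)\,(I-\hat y\otimes\hat y)
\]
with even functions $\mathsf a,\mathsf b$. Then $|y|^\mu\phi(\hat y)$ is a solution if and only if
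\begin{equation}\label{eig}
-\dv_{S^{n-1}}(\mathsf b\nabla\phi)=\mu(\mu+n-2)\,\mathsf a\,\phi .
\end{equation}
Let $\psi(s)$ be odd, equal to $s$ on $[0,h]$ and to $h+h^3(s-h)$ on $[h,1]$. Put $\varpi(s)=(1-s^2)^{(n-3)/2}$. Let $\mathsf a=1$ on $[0,h]$. On $(h,1]$ let $\mathsf a$ be the constant for which $\int_h^1\mathsf a\psi\varpi=\int_h^1s\varpi$. Define $\mathsf b$ by
\[
(1-s^2)\,\varpi(s)\,\mathsf b(s)\,\psi'(s)=(n-1)\int_s^1\mathsf a\psi\varpi .
\]
Then $\mathsf b=1$ on $[0,h]$, while $\mathsf a\simeq h^{-1}$ and $\mathsf b\simeq h^{-3}$ on $(h,1)$, with dimensional constants. Differentiating the definition of $\mathsf b$ shows that $\psi$ satisfies \eqref{eig} with $\mu=1$. Set $u_\flat=|y|\psi(s)$ and $p=\mathsf a\psi/\int_{\partial B_1}\mathsf a\psi^2$.

Suppose that $\phi$ has mean zero on each of the caps $\{s>h\}$ and $\{s<-h\}$. Poincar\'e's inequality on the caps, and integration along meridians, give
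\[
\int_{|s|>h}\mathsf a\phi^2\lesssim h^2\int\mathsf b|\nabla\phi|^2,\qquad
\int_{|s|<h}\phi^2\lesssim h^2\int_{|s|<2h}|\nabla\phi|^2+\int_{|s|>h}\phi^2 .
\]
So $\int\mathsf a\phi^2\lesssim h^2\int\mathsf b|\nabla\phi|^2$ on a subspace of codimension two. By the min-max principle, at most two eigenvalues in \eqref{eig} lie below $ch^{-2}$. For small $h$ they are those of $1$ and $\psi$, and all the others have $\mu\ge K$. Expanding $\varphi$ in the eigenfunctions gives (iii).
\end{proof}

We can now construct the two alternatives in a Whitney ball.

\begin{prop}\label{prop:local}
Let $\|E\|_\infty\le1$ and $0<\theta<1$. There are positive constants $\Lambda,c,C,\eta,t_0$ with the following property. Let $t\ge t_0$ and let $X\in\Omega$ with $\delta=\delta(X)\le\delta(X_0)/10$. Put
\[
U=B(X,\delta/2),\qquad\alpha=\sup_{B(X,\delta/100)}a_\theta ,
\]
and assume $\alpha>0$. Then there are a $\Lambda$-elliptic matrix $A$ on $U$, an $A$-solution $\widetilde G$ in $U$, two $C$-bi-Lipschitz diffeomorphisms $\Theta^\pm$ of $\R^n$, and a real number $q$, such that:
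\begin{itemize}
\item[(i)] $A=I$, $\widetilde G=G$ and $\Theta^\pm=\mathrm{id}$ outside a compact subset of $U$.
\item[(ii)] $c\alpha\le|q|\le C$.
\item[(iii)] Put $E^\pm=\Theta^\pm_*E$ and $\cD=E^+-E^-$. Let $v,v'$ be $(A+E^-/t)$-solutions in $U$ whose gradients are within $\eta\delta^{(n-2)/2}$ of $\nabla\widetilde G/\widetilde G(X)$ in $L^2(U)$. Then
\[
c\le\frac1{q\,\delta^{n-2}}\int_U\cD\nabla v\cdot\nabla v'\le C,\qquad\int_U|\cD||\nabla v|^2\le C|q|\,\delta^{n-2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Take $\kappa$ from Proposition~\ref{prop:conc} and apply Lemma~\ref{lem:filter} with $K=n+4n/\kappa$. This fixes all the ellipticity constants. The remaining parameters are chosen in this order: $R$ large, $r_0$ small, $\rho_0$ small, $t_0$ large, $\eta$ small. In Steps 1--4 the implicit constants may depend on $r_0$, but not on $\rho_0$ or $t$.

\emph{Step 1. Coordinates.} There is a point $X'\in B(X,\delta/4)$ with $|\nabla G(X')|\gtrsim G(X)/\delta$. Otherwise a limit of rescalings of $G/G(X)$ would be harmonic in the unit ball and constant on a smaller ball, hence constant. This would contradict the decay of $G$ at the boundary point nearest to $X$.

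We use orthogonal coordinates $y$ with origin $X'$, unit of length $r_0\delta$, and $e_1$ in the direction of $\nabla G(X')$. Assume $r_0R\le1/12$, so that $B_R\subset B(X,\delta/3)$. The function $\widehat G=G/(r_0\delta|\nabla G(X')|)$ satisfies $|\nabla\widehat G-e_1|\le CRr_0$ on $B_R$, with $C$ independent of $r_0$ and $R$. In Steps 2--6 all integrals and derivatives are taken in $y$.

\emph{Step 2. The set on which $E$ is tested.} Choose $Z\in B(X,\delta/100)$ and $w\in\cW_\theta(B_Z)$ with $\fint_{B_Z}|E|w\ge\alpha/2$. Fix a finite set of unit vectors $\xi$ such that $\max_\xi|S\xi\cdot\xi|\ge c_n|S|$ for all symmetric matrices $S$. Then $B_Z\cap\{E\ne0\}$ is covered by the sets
\[
F=\{s<|E|\le2s,\ \ \pm E\xi\cdot\xi\ge c_ns\}\cap B_Z,\qquad s=2^{-1},2^{-2},\dots
\]
Write $\mu=w(F)/|2B_Z|\le1$, and let $b$ be the supremum of $s\mu^{1-\kappa/2}$ over these sets. Then
\[
\alpha\lesssim\sum_ss\min\big\{1,(b/s)^{1/(1-\kappa/2)}\big\}\lesssim b .
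\]
So we can fix $F,s,\xi$ and a sign such that $s\mu^{1-\kappa/2}\gtrsim\alpha$.

Put $\rho=\rho_0\mu^{\kappa/(4n)}$. Choose a cube $P'$ with $\ell(P')\simeq\rho$ and $3P'\subset\mathcal K\cap B_\rho$. Some translate $P$ of $P'$ satisfies $w(F\cap P)\gtrsim\rho^n\mu$. Since $r_0$ is small, $P^*\subset2B_Z$, and so $|P|m(P)\lesssim1$. Proposition~\ref{prop:conc} gives a concentrator on $P$ with
\[
\int_{F\cap P}|\nabla u|^2\gtrsim\rho^n(\rho^n\mu)^{1-\kappa}\ge\rho^{2n}\mu^{1-\kappa}.
\]

Let $\Theta^-$ translate $3P$ onto $3P'$ and be the identity outside a compact subset of $U$. It can be taken to be the flow of a constant vector field times a cutoff equal to $1$ on $B(X,\delta/3)$. Its bi-Lipschitz constant depends only on $n$. From now on $F$ denotes $\Theta^-(F\cap P)$, and $(A_{P'},u_{P'})$ is the translated concentrator. On $F$ we have $|E^-|\le2s$ and $\pm E^-\xi\cdot\xi\ge c_ns$.

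\emph{Step 3. All solutions are nearly proportional.} Let $A_*=A_{P'}$ on $3P'$ and $A_*=A_\flat$ elsewhere. Then $u_*=u_\flat+u_{P'}-y_1$ is an $A_*$-solution, and
\begin{equation}\label{V}
1\gtrsim V:=\int_F|\nabla u_*|^2\gtrsim\rho^{2n}\mu^{1-\kappa}=\rho_0^{2n}\mu^{1-\kappa/2}.
\end{equation}
Let $\varphi\in H^1(B_1)$ be an $A_*$-solution, and let $\varphi_\flat$ be the $A_\flat$-solution with the same boundary values. Put $\varphi^\perp=\varphi-\Pi(\varphi)u_*$ and $\varphi_\flat^\perp=\varphi_\flat-\Pi(\varphi)u_\flat$. These two functions have the same boundary values, and their equations differ only on $3P'$. The energy estimate gives
\[
\|\nabla(\varphi^\perp-\varphi_\flat^\perp)\|_{L^2(B_1)}\lesssim\|\nabla\varphi_\flat^\perp\|_{L^2(B_\rho)} .
\]
Our choice of $K$ ensures that $\rho^{2K}=\rho^{2n}\rho_0^{8n/\kappa}\mu^2\lesssim\rho_0^2V$. Hence, by Lemma~\ref{lem:filter},
\begin{equation}\label{perp}
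\int_{B_\rho}|\nabla\varphi^\perp|^2\lesssim\rho_0^2\,V\,\|\nabla\varphi\|^2_{L^2(B_1)} .
\end{equation}

\emph{Step 4. The second map.} Choose $i$ with $\int_F(\partial_iu_*)^2\ge V/n$. For a smooth $0\le\zeta\le1$ compactly supported in the interior of $3P'$, and for large $k$, let
\[
\Phi(y)=y+\frac{\zeta(y)\sin(k\,y\cdot\xi)}{2k}\,e_i,\qquad\Theta^+=\Phi\circ\Theta^- .
\]
Then $D\Phi=I+\frac12\zeta\cos(k\,y\cdot\xi)\,e_i\otimes\xi+O(1/k)$. So $\Phi$ is a $4$-bi-Lipschitz diffeomorphism, and $\cD=\Phi_*E^--E^-$ is uniformly bounded and supported in $3P'$.

As $k\to\infty$ we have $f\circ\Phi^{\pm1}\to f$ in $L^1$ for every $f\in L^1$. Changing variables and averaging the cosine, we get
\[
\int\cD\nabla u_*\cdot\nabla u_*\longrightarrow\frac18\int\zeta^2\,(E^-\xi\cdot\xi)\,(\partial_iu_*)^2,\qquad
\big\|(|\cD|-C\zeta|E^-|)_+\big\|_{L^1}\longrightarrow0 .
\]
Take $\zeta$ close to $\chi_F$ in $L^1$, and then $k$ large. Then $q:=\int\cD\nabla u_*\cdot\nabla u_*$ satisfies $|q|\simeq sV$. By \eqref{V} this gives (ii), with a lower constant that depends on $\rho_0$.

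Moreover $|\cD|\le Cs\chi_F+e$, where $e\ge0$ is uniformly bounded, supported in $3P'$, and as small as we wish in $L^1$. By H\"older's and Meyers' inequalities we may therefore assume that all $A_*$-solutions in $B_1$ satisfy
\[
\int|\cD||\nabla\varphi|^2\le Cs\int_F|\nabla\varphi|^2+\rho_0^2\,sV\,\|\nabla\varphi\|^2_{L^2(B_1)} .
\]
Apply this to $u_*$, and to $\varphi^\perp$ using \eqref{perp}. For $A_*$-solutions $\varphi,\varphi'$, with norms in $L^2(B_1)$, we obtain
\begin{equation}\label{rankone}
\begin{gathered}
\bigg|\int\cD\nabla\varphi\cdot\nabla\varphi'-q\,\Pi(\varphi)\Pi(\varphi')\bigg|\lesssim\rho_0\,|q|\,\|\nabla\varphi\|\,\|\nabla\varphi'\|,\\
\int|\cD||\nabla\varphi|^2\lesssim|q|\,\|\nabla\varphi\|^2 .
\end{gathered}
\end{equation}

\emph{Step 5. The matrix $A$.} Let $A^\circ=A_*-E^-/t$ on $B_1$ and $A^\circ=I$ elsewhere. Let $u$ be the $A^\circ$-solution in $B_R$ with boundary values $\widehat G$. We correct $u$ and $A^\circ$ on the annulus $\mathcal A=B_{R/2}\setminus\overline{B_{R/4}}$.

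The function $z=u-\widehat G\in H_0^1(B_R)$ satisfies $\|\nabla z\|_{L^2}\le C$, with $C$ independent of $R$ and $r_0$, and it is harmonic outside $B_1$. Let $\chi$ be a standard cutoff, equal to $1$ on $B_{R/4}$ and supported in $B_{R/2}$. Poincar\'e's inequality and interior estimates give
\[
|\nabla(\chi z)|+R\,|\Delta(\chi z)|\le CR^{-n/2}\quad\text{on }\mathcal A .
\]
Also $\int_{\mathcal A}\Delta(\chi z)=0$, because $u$ and $\widehat G$ both have zero flux through $\partial B_{R/4}$. Bogovski\u\i's theorem \cite{Bo} provides a field $\mathbf b\in W_0^{1,2n}(\mathcal A)$ with $\dv\mathbf b=-\Delta(\chi z)$ and $|\mathbf b|\le CR^{-n/2}$.

Put $\widetilde u=\widehat G+\chi z$ and $\mathbf e=\nabla\widetilde u$. On $\mathcal A$ set
\[
A=I+\frac{\mathbf b\otimes\mathbf e+\mathbf e\otimes\mathbf b}{|\mathbf e|^2}-\frac{(\mathbf b\cdot\mathbf e)\,\mathbf e\otimes\mathbf e}{|\mathbf e|^4},
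\]
and set $A=A^\circ$ elsewhere. For $R$ large and $Rr_0$ small, $|\mathbf e|\ge1/2$ and $|A-I|\le1/2$ on $\mathcal A$. There $A\mathbf e=\mathbf e+\mathbf b$, so $\widetilde u$ is an $A$-solution. Let $\widetilde G=r_0\delta|\nabla G(X')|\,\widetilde u$. Then (i) holds, and $A+E^-/t=A_*$ on $B_1$.

\emph{Step 6. Conclusion.} Let $u^0$ be the solution in $B_R$ with boundary values $y_1$, for the matrix equal to $A_\flat$ on $B_1$ and to $I$ outside. It is odd in $y_1$, and positive for $y_1>0$ by the maximum principle. So $c_1=\Pi(u^0)>0$, and $c_1$ depends only on $n,K,R$. By the energy estimate,
\[
\|\nabla(u-u^0)\|_{L^2(B_R)}\le C_R\big(r_0+t^{-1}+\|\nabla u^0\|_{L^2(B_{\rho_0})}\big).
\]
Since $\Pi$ vanishes on constants, $\Pi(u)\ge3c_1/4$ when $r_0$, $\rho_0$ and $1/t_0$ are small.

Let $v$ be as in (iii), and put $\varphi=\widetilde G(X)\,v/(r_0\delta|\nabla G(X')|)$. By the maximum principle and Harnack's inequality, $\widetilde G(X)\simeq G(X)$. So $\varphi$ is a multiple of $v$ by a factor comparable to $1/r_0$, and $\|\nabla(\varphi-u)\|_{L^2(B_1)}\le C(r_0)\eta$. For small $\eta$ we get $\Pi(\varphi)\ge c_1/2$ and $\|\nabla\varphi\|_{L^2(B_1)}\le C$. The same holds for $v'$. If $\rho_0$ is small, (iii) follows from \eqref{rankone} on returning to the original coordinates.
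\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

We first show that solutions which vanish on a large surface ball satisfy the hypothesis in Proposition~\ref{prop:local}(iii).

\begin{lemma}\label{lem:comp}
Given $\Lambda$ and $\eta>0$, there are $M\ge10$ and $\tau>0$ with the following property. Let $\delta=\delta(X)$ be small, depending on $M$, and let $x\in\po$ be nearest to $X$. Let $A,B$ be $\Lambda$-elliptic with $\|A-B\|_\infty\le\tau$. Let $v_A,v_B$ be positive solutions of the respective equations in $T(\Delta(x,M\delta))$ that vanish continuously on $\Delta(x,M\delta)$ and equal $1$ at $X$. Then
\[
\|\nabla(v_A-v_B)\|_{L^2(B(X,\delta/2))}\le\eta\,\delta^{(n-2)/2}.
\]
\end{lemma}

\begin{proof}
Let $0\le f\le1$ vanish on $B(x,M\delta)$, equal $1$ outside $B(x,2M\delta)$, and satisfy $|\nabla f|\le1/(M\delta)$. Let $h_A,h_B$ be the solutions in $\Omega$ with boundary values $f$. By Ahlfors regularity and Harnack chains, both are at least $c(M)$ on $B(X,3\delta/4)$.

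The energy estimate gives $\|\nabla(h_A-h_B)\|_{L^2(\Omega)}\le C(M)\tau\delta^{(n-2)/2}$. The function $h_A-h_B$, extended by zero, vanishes on an exterior corkscrew ball. Poincar\'e's inequality and interior H\"older continuity show that it tends to zero uniformly on $B(X,3\delta/4)$ as $\tau\to0$, at a rate independent of $X$.

By Lemma~\ref{lem:nta}, $v_A=h_A/h_A(X)+O(M^{-\gamma})$ on that ball, and likewise for $B$. Choosing first $M$ and then $\tau$, we make $v_A-v_B$ uniformly small there. Now apply Caccioppoli's inequality to
\[
\dv B\nabla(v_A-v_B)=\dv\big((B-A)\nabla v_A\big).\qedhere
\]
\end{proof}

Fix $\theta$. The conditions (b) and (c) do not change when $E$ is multiplied by a positive constant, so we assume $\|E\|_\infty\le1$. Take $\Lambda,\eta,t_0$ from Proposition~\ref{prop:local}, and $M,\tau$ from Lemma~\ref{lem:comp} applied with $2\Lambda$ and $\eta$. Fix a large $t\ge t_0$. In the rest of this section constants may depend on $M$ and $t$, unless we say otherwise.

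Choose points $X_j$, with $\delta_j=\delta(X_j)$, such that the balls $B(X_j,\delta_j/100)$ cover $\Omega$ and the balls $B(X_j,\delta_j/500)$ are disjoint. Let $x_j\in\po$ be nearest to $X_j$, and put
\[
\alpha_j=\sup_{B(X_j,\delta_j/100)}a_\theta,\qquad U_j=B(X_j,\delta_j/2).
\]
To prove (b) in Theorem~\ref{thm:main} it suffices to show that
\begin{equation}\label{goal1}
\sum_{X_j\in B(x,r)}\alpha_j^2\,\delta_j^{n-1}\lesssim r^{n-1}\qquad(x\in\po,\ r>0).
\end{equation}
To prove (b) in Theorem~\ref{thm:ac} it suffices to show that, for every large $L$,
\begin{equation}\label{goal2}
\sum_j\alpha_j^2\,\chi_{\Delta(x_j,L\delta_j)}<\infty\qquad\sigma\text{-a.e.}
\end{equation}
We may discard the $j$ with $\alpha_j=0$, and the finitely many $j$ for which $\delta_j$ is not small. The remaining indices split into finitely many families in each of which the balls $U_j$ are disjoint. We fix one such family $J$.

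Apply Proposition~\ref{prop:local} in each $U_j$, $j\in J$, and put $A=I$ and $\widetilde G=G$ elsewhere. The difference $\widetilde G-G$ lies in $H_0^1(\Omega)$, since its energy on $U_j$ is $\lesssim\int_{U_j}|\nabla G|^2$. The field $A\nabla\widetilde G-\nabla G$ is a sum of divergence free fields compactly supported in the $U_j$. Hence $\widetilde G=G_A$. The formula
\[
\int f\,d\omega_A=f(X_0)-\int_\Omega A\nabla G_A\cdot\nabla f,\qquad f\in C_c^\infty(\R^n),
\]
then shows that $\omega_A=\omega$.

For $\eps\in\{+,-\}^J$ let $\Theta_\eps$ equal $\Theta_j^{\eps_j}$ on $U_j$ and the identity elsewhere. Define
\[
A_\eps=t\,(\Theta_\eps^{-1})_*A,\qquad B_\eps=A+t^{-1}(\Theta_\eps)_*E .
\]
For large $t$, $B_\eps$ is $2\Lambda$-elliptic and $\|B_\eps-A\|_\infty\le\tau$. Since $A_\eps+E=t\,(\Theta_\eps^{-1})_*B_\eps$, we have
\begin{equation}\label{family}
\omega_{A_\eps}=\omega,\qquad\omega_{A_\eps+E}=\omega_{B_\eps}=:\omega_\eps .
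\end{equation}
So condition (c) of either theorem applies to every $\omega_\eps$. We give $\{+,-\}^J$ the uniform product probability $\mathbb P$. By the energy estimate $\eps\mapsto\omega_\eps$ is weakly continuous, so $\omega_\eps(Q)$ is measurable in $\eps$ for every Borel set $Q$.

By \cite{HK} there are finitely many systems of dyadic cubes on $\po$ such that every surface ball lies in a cube of comparable diameter from one of the systems. Ahlfors regularity gives a point $y_j\in\po$ with $2M\delta_j\le|y_j-x_j|<CM\delta_j$. Choose a cube $Q_j''\supset\Delta(x_j,CM\delta_j)$ of comparable diameter. Let $Q_j'\subset Q_j''$ be a cube of the same system that contains $y_j$ and has diameter between $c\delta_j$ and $\delta_j$. Set
\[
Y_j(\eps)=\log\frac{\omega_\eps(Q_j')}{\sigma(Q_j')}-\log\frac{\omega_\eps(Q_j'')}{\sigma(Q_j'')} .
\]
Let $\eps^j$ denote $\eps$ with the $j$-th sign reversed.

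\begin{lemma}\label{lem:flip}
We have $|Y_j(\eps)-Y_j(\eps^j)|\gtrsim\alpha_j$ for all $\eps$ and all $j\in J$.
\end{lemma}

\begin{proof}
Let $B^\pm$ be the two matrices, labelled by the $j$-th sign, with elliptic measures $\omega^\pm$. Then $B^+-B^-=\cD/t$ is supported in $U_j$. Put
\[
S_1=Q_j',\qquad S_2=\po\setminus Q_j'',\qquad v_k(X)=\omega_{B^-}^X(S_k)\ \ (k=1,2),\qquad v_0=G_{B^-}.
\]
The functions $v_0,v_1,v_2$ are positive $B^-$-solutions in $T(\Delta(x_j,M\delta_j))$ that vanish on $\Delta(x_j,M\delta_j)$. Comparing them with $\widetilde G=G_A$ by Lemma~\ref{lem:comp}, we see that each $v_k/v_k(X_j)$ satisfies the hypothesis of Proposition~\ref{prop:local}(iii).

We use the identity and the energy estimate
\[
\omega^+(S_k)-\omega^-(S_k)=-\frac1t\int\cD\nabla v_k\cdot\nabla G_{B^+},\qquad
\|\nabla(G_{B^+}-v_0)\|_{L^2}\le\frac Ct\|\cD\nabla v_0\|_{L^2}.
\]
The identity is Green's formula for continuous boundary data. It extends to Borel sets because both sides are measures. Since $|\cD|^2\le C|\cD|$, Proposition~\ref{prop:local}(iii) gives
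\[
\omega^+(S_k)-\omega^-(S_k)=-\frac qt\,\delta_j^{n-2}\,v_0(X_j)\,v_k(X_j)\,\big(c_k+O(1/t)\big),\qquad c\le c_k\le C .
\]
Here $c$, $C$ and the constant in $O(1/t)$ do not depend on $M$ or $t$.

For large $t$ the two differences therefore have the same sign. That is, the masses of $Q_j'$ and $Q_j''$ change in opposite directions. Hence
\[
|Y_j(\eps)-Y_j(\eps^j)|\ge\big|\log\big(\omega^+(Q_j')/\omega^-(Q_j')\big)\big| .
\]
By Lemma~\ref{lem:nta}, $\delta_j^{n-2}v_0(X_j)\simeq\omega^-(Q_j')$ and $v_1(X_j)\simeq1$. So $|\omega^+(Q_j')/\omega^-(Q_j')-1|\simeq|q|$. Since $c\alpha_j\le|q|\le C$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $b_j\ge0$, and suppose that $\sum_{j\in J}b_jY_j^2\le N$ on an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge3/4$. Then $\sum_{j\in J}b_j\alpha_j^2\lesssim N$.
\end{lemma}

\begin{proof}
The event $\mathcal E_j=\{\eps:\eps\in\mathcal E\text{ and }\eps^j\in\mathcal E\}$ has probability at least $1/2$ and is invariant under $\eps\mapsto\eps^j$. By Lemma~\ref{lem:flip},
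\[
\int_{\mathcal E}Y_j^2\,d\mathbb P\ge\frac14\int_{\mathcal E_j}|Y_j(\eps)-Y_j(\eps^j)|^2\,d\mathbb P\gtrsim\alpha_j^2 .
\]
Multiply by $b_j$ and sum.
\end{proof}

For a dyadic cube $Q$ with parent $\widehat Q$, write $k_Q=\omega_\eps(Q)/\sigma(Q)$ and $l_Q=\log(k_Q/k_{\widehat Q})$. By doubling, $|l_Q|\lesssim1$. Each $Y_j$ is the sum of $l_Q$ over the boundedly many cubes $Q$ on the chain from $Q_j'$ up to $Q_j''$. Each $Q$ occurs for boundedly many $j$.

\begin{proof}[Proof of (c)$\Rightarrow$(b) in Theorem~\ref{thm:main}]
By \eqref{family}, each $\omega_\eps$ is in $A_\infty(\sigma)$. Let $k$ be its density. Over the children of any cube we have $\sum(e^{l_Q}-1)\sigma(Q)=0$, and $l_Q^2\lesssim e^{l_Q}-1-l_Q$. Summing over generations and using Jensen's inequality gives Buckley's estimate \cite{Bu}:
\[
\sum_{Q\subsetneq Q_0}l_Q^2\,\sigma(Q)\lesssim\sigma(Q_0)\bigg(\log k_{Q_0}-\fint_{Q_0}\log k\,d\sigma\bigg)\le C_\eps\,\sigma(Q_0).
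\]
So for each $\eps$ there is $N<\infty$ such that
\[
\sum_{j\in J,\ X_j\in B(x,r)}Y_j(\eps)^2\,\delta_j^{n-1}\le Nr^{n-1}\qquad\text{for all }x\in\po,\ r>0 .
\]
For large $N$ this holds on an event of probability at least $3/4$. Lemma~\ref{lem:avg} gives \eqref{goal1} for the family $J$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(b) in Theorem~\ref{thm:ac}]
Now $\sigma\ll\omega_\eps$ for each $\eps$. The numbers $k_Q$, $Q\ni x$, form a positive martingale with respect to $\sigma$, and its limit is positive and finite a.e. The differences of an $L^1$ bounded martingale are square summable a.e.\ \cite{Au}. Hence $\sum_{Q\ni x}l_Q^2<\infty$, and so $\sum_jY_j(\eps)^2\chi_{Q_j'}(x)<\infty$, for a.e.\ $x$. By Fubini's theorem and Lemma~\ref{lem:avg},
\[
f:=\sum_{j\in J}\alpha_j^2\chi_{Q_j'}<\infty\qquad\sigma\text{-a.e.}
\]

It remains to pass from $Q_j'$ to the larger balls $\Delta_j=\Delta(x_j,L\delta_j)$. Let $F=\{f\le N\}$. Let $F_r$ be the set of $x\in F$ such that $\sigma(Q_j'\cap F)\ge\sigma(Q_j')/2$ whenever $x\in\Delta_j$ and $\delta_j<r$. As $r\to0$, the sets $F_r$ exhaust the points of density of $F$ in $F$. Moreover
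\[
\int_{F_r}\sum_{\delta_j<r}\alpha_j^2\chi_{\Delta_j}\,d\sigma\le C_L\sum_j\alpha_j^2\,\sigma(Q_j'\cap F)\le C_LN\sigma(\po).
\]
Letting $r\to0$ and $N\to\infty$ proves \eqref{goal2}.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) is immediate from Theorem~\ref{thm:main}.

For (ii), H\"older's inequality and \eqref{W} give $a_\theta\le4\theta^{-1}a^{(1+1/\theta)}$. This proves the first assertion. Now let $1<q<n/(n-2)$, so that $q'>n/2$, and fix $p\in(n/2,q')$. Put $w=\big(\mathcal M(|E|^q\chi_{B_X})\big)^{1/q'}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \cite{CR}, $w^p$ is an $A_1$ weight with a uniform constant. Hence, for $r\le R$,
\[
\bigg(\fint_{B(x,r)}w^p\bigg)^{1/p}\le C\Big(\frac Rr\Big)^{n/p}\fint_{B(x,R)}w .
\]
Since $n/p<2$, a multiple of $w$ belongs to $\cW_\theta(B_X)$ for some $\theta=\theta(n,q)$. We have $\fint_{B_X}|E|w\ge a^{(q)}(X)^q$. Kolmogorov's inequality gives $\fint_{2B_X}w\lesssim a^{(q)}(X)^{q-1}$. Therefore $a^{(q)}\lesssim a_\theta$.

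For (iii), the hypothesis implies that $a(X)\lesssim a^{(1)}(Y)\le a_\theta(Y)$ for all $Y$ in some ball of radius $\delta(X)/64$ centered in $\overline{B(X,\delta(X)/2)}$. So $a(X)^2\lesssim\fint_{B(X,3\delta(X)/4)}a_\theta^2$. Thus $a_\theta\in\cC(\sigma)$ implies $a\in\cC(\sigma)$. The converse follows from $a_\theta\le2^na$.
\end{proof}

We end with two examples which show that the exponents in Corollary~\ref{cor:main}(ii) are sharp. In both, $E=\chi_FI$, and $F$ is described inside each Whitney cube $W$ of side $2^{-k}$, for large $k$.

\medskip\noindent{\bf Example 1.} Fix $q<\infty$. Let $F\cap W$ be the central slab orthogonal to $e_1$ of relative thickness $k^{-q}$. Then $a^{(q)}\lesssim1/k$ on $W$, so $a^{(q)}\in\cC(\sigma)$. A multiple of $|x_1-(c_W)_1|^{-1+1/(2q)}$ belongs to $\cW_\theta$ for some $\theta=\theta(n,q)$. Testing with this weight gives $a_\theta\gtrsim k^{-1/2}$ on a fixed proportion of $W$. So $S_\beta a_\theta\equiv\infty$ for large $\beta$.

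By Theorem~\ref{thm:ac} there is an elliptic $A$ with $\omega_A=\omega$ such that $\sigma$ is not absolutely continuous with respect to $\omega_{A+E}$. Thus no single finite $q$ is sufficient. In particular, Theorem~\ref{thm:fkp} is false under the sole assumption that $|E|^2\delta^{-1}dX$ is a Carleson measure.

\medskip\noindent{\bf Example 2.} Let $n\ge3$. Let $F\cap W$ be the central ball of relative radius $\rho_k=k^{-1/(2n-4)}$. By \eqref{W}, $a_\theta\lesssim\rho_k^{n-2+\theta}$ on $W$, and this is square summable in $k$ for every $\theta$. So $E$ is admissible. On the other hand, for $q=n/(n-2)$ we have $a^{(q)}\gtrsim k^{-1/2}$ on a fixed proportion of $W$. Hence $a^{(q)}\notin\cC(\sigma)$, and $E$ is not covered by Theorem~\ref{thm:fkp}.

\end{document}
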